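# The exact convergence rate of the EMCEL scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The EMCEL scheme approximates an arbitrary one-dimensional diffusion by a coin-tossing Markov chain with time step $h$. Without regularity assumptions, the best known error exponent was $1/4$. We prove that the exact worst-case exponent is $3/8$ for Lipschitz functionals of the path, and $1/2$ for Lipschitz functions of the terminal value. We also show that a second coin per step raises the path exponent to $1/2$. No method using $O(1/h)$ random bits can do better.

## 1. Setting and results

Let $Y$ be a regular continuous strong Markov process in natural scale on an interval $I$, started at $y_0\in I^\circ$. Accessible boundary points are absorbing. The speed measure $m$ on $I^\circ$ is normalised so that Brownian motion has $m=2\,dx$. The equation $dY=\eta(Y)dW$ corresponds to $m=2\eta^{-2}dx$, and atoms of $m$ are sticky points.

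The EMCEL scheme [1, 2] is the linear interpolation $X=X^h$ of
$$X_0=y_0,\qquad X_{(k+1)h}=X_{kh}+a_h(X_{kh})\,\xi_{k+1}.$$
Here the $\xi_k$ are independent fair signs, $a_h=0$ at boundary points, and otherwise
$$a_h(y)=\sup\Big\{a\ge0:\ y\pm a\in I,\ \ \tfrac12\int(a-|u-y|)^+\,m(du)\le h\Big\}.$$
At $a=a_h(y)$ the last inequality is an equality, unless one of $y\pm a$ is an absorbing boundary point [1, Remark 1.2].

We write $\|\cdot\|$ for the supremum norm on $[0,1]$ and $\mathcal W_p$ for the Wasserstein distance between laws. Thus $\mathcal W_1(X,Y)$ is the supremum of $|EF(X)-EF(Y)|$ over 1-Lipschitz functionals $F$.

### Previous results

Ankirchner, Kruse and Urusov [3] assume
$$m(dx)\ge\frac{2\,dx}{k(1+x^2)}\quad\text{for some }k>0. \tag{G}$$
They prove the bounds $O(h^{1/4})$ for marginals and $O(h^{1/4-\varepsilon})$ for paths, in every $\mathcal W_p$; see also [1, Proposition 1.4]. Anagnostakis, Lejay and Villemonais [4], extending [5], obtain $O(h^{1/4-\varepsilon})$ for a grid scheme whose steps last a time $O(h)$.

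Faster rates are known in regular cases, such as Brownian motion [6] and the Gaussian Euler scheme with smooth coefficients [7]. To my knowledge, no exponent above $1/4$ was known for general $m$.

### New results

Our basic assumption says that $Y$ is no faster than Brownian motion:
$$m(dx)\ge 2\,dx\quad\text{on }I^\circ. \tag{S}$$
It imposes no regularity and no upper bound on $m$.

**Theorem 1.** There is an absolute constant $C$ such that, under (S) and for $h\le1/3$,

(a) $\mathcal W_1(X^h,Y)\le C\,h^{3/8}\log^C(1/h)$;

(b) $\mathcal W_1(X^h_1,Y_1)\le C\,h^{1/2}\log(1/h)$.

The exponent in (b) is sharp: for Brownian motion the chain lives on a lattice of mesh $\sqrt h$. The exponent in (a) is also sharp, even for one fixed equation and one fixed functional.

**Theorem 2.** There exist a Borel function $\eta:\mathbb R\to(0,1]$ with $\eta^{-2}\in L^1_{\rm loc}$, a 1-Lipschitz functional $F$ on $C[0,1]$, and a sequence $h_i\to0$ such that the solution of $dY=\eta(Y)dW$, $Y_0=0$, satisfies
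$$|EF(X^{h_i})-EF(Y)|\ge h_i^{3/8+o(1)}.$$

The loss from $1/2$ to $3/8$ can be removed by changing the scheme. Put $x_k=X_{kh}$ and $n=\lceil2/h\rceil$. Let $\bar\Delta_k$ and $s_k^2$ be the mean and variance of the time that $Y$, started at $x_{k-1}$, needs to reach $x_{k-1}\pm a_h(x_{k-1})$, conditional on arriving at $x_k$. After absorption, take $\bar\Delta_k=h$ and $s_k=0$.

These quantities are explicit. Let $\mathbf G$ be the Green operator of the step interval, and let $\phi$ be affine, equal to $1$ at $x_k$ and $0$ at the other endpoint. The first two conditional moments are then $2\mathbf G\phi(x_{k-1})$ and $4\mathbf G^2\phi(x_{k-1})$.

With further independent fair signs $\xi'_k$, set
$$t_k=\sum_{j\le k}(\bar\Delta_j+s_j\xi'_j),\qquad \nu(t)=n\wedge\inf\{k\ge0:t_k\ge t\}.$$
Let $\widetilde X^h_t=x_{\nu(t)}$ for $t\in h\mathbb N_0$, and interpolate linearly.

**Theorem 3.** Under (S), $\mathcal W_p(\widetilde X^h,Y)\le C_{p,\varepsilon}\,h^{1/2-\varepsilon}$ for all $1\le p<\infty$, $\varepsilon>0$ and $h\le 1/3$.

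The exponent is optimal by the standard small-ball argument. Brownian motion lies within distance $r$ of any given path with probability at most $2e^{-c/r^2}$. Hence a path built from $N$ random bits has $\mathcal W_1$-error at least $cN^{-1/2}$.

Localisation gives the following under the hypotheses of [1, Proposition 1.4].

**Corollary 4.** Assume only (G). Let $F:C([0,T],I)\to\mathbb R$ be locally Lipschitz with polynomially growing Lipschitz constant. Then $|EF(X^h)-EF(Y)|=O(h^{3/8-\varepsilon})$ for every $\varepsilon>0$. If $F$ depends only on the terminal value, the error is $O(h^{1/2-\varepsilon})$.

We do not determine the logarithmic factors, or the exponent of the unmodified scheme in $\mathcal W_p$ for $p>1$.

### Why 3/8

The chain is $Y$ observed with a slightly wrong clock. Over a time $\ell$ the clock error is about $\sqrt{h\ell}$. Left uncorrected until time $1$, it displaces the path by $h^{1/4}$.

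We correct it after each period of length $\ell$ by growing or shrinking an excursion. Each correction costs relative entropy $h/\ell$, and there are $1/\ell$ corrections. This is affordable down to $\ell=\sqrt h$, where the displacement is $(h\ell)^{1/4}=h^{3/8}$.

## 2. The embedding, and proofs of Theorems 1(b) and 3

In Sections 2–4 we assume (S) and take $h$ below a small absolute constant. Put $\Lambda=\log(1/h)$. We write $U\lesssim V$ if $U\le\Lambda^CV$ for an absolute $C$. The abbreviation *w.h.p.* means outside an event of probability $O(h^5)$.

The process $Y$ is a time-changed Brownian motion, with clock given by integrating Brownian local time against $m/2$. By (S), $Y$ is a martingale with $d\langle Y\rangle\le dt$, and $a_h\le\sqrt h$. For $A\subset I^\circ$, the local times $L^x_t$ of $Y$ satisfy
$$\int_0^t1_A(Y_s)\,ds=\tfrac12\int_A L_t^x\,m(dx),\qquad E_yL^x_t=E_y|Y_t-x|-|y-x|\le\sqrt t. \tag{1}$$

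We use the embedding of [2]. Let $\tau_0=0$, and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $Y$ reaches $Y_{\tau_k}\pm a_h(Y_{\tau_k})$. After absorption, let $\tau_{k+1}=\tau_k+h$. We realise the chain as $X_{kh}=Y_{\tau_k}$ and put $\Delta_k=\tau_k-\tau_{k-1}$.

**Lemma 5.** We have $E[e^{c\Delta_k/h}\mid\mathcal F_{\tau_{k-1}}]\le2$ and
$$E(\tau_k-\tau_j-(k-j)h)^2\le C(k-j)h^2\qquad(j\le k).$$
For every $K$, outside an event of probability $O(h^K)$,
$$|Y_t-Y_s|\le\Lambda\sqrt{|t-s|+h}\qquad(s,t\le10), \tag{2}$$
$$|\tau_k-\tau_j-(k-j)h|\lesssim h\sqrt{k-j}\qquad(j\le k\le 9/h). \tag{3}$$

*Proof.* The Green function of $(y-a,y+a)$ at $u$ is at most $a-|u-y|$. So the mean exit time from a step interval is at most $2h$, from any starting point. The Markov property gives the exponential moment.

The conditional mean of $\Delta_k$ is at most $h$. It equals $h$ except at steps that cause absorption with probability at least $1/2$, and the number of such steps has a geometric tail. Orthogonality of martingale increments now gives the second moment bound. The martingale Bernstein inequality and a union bound give (3).

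Finally, (2) follows from the Brownian modulus of continuity, because $d\langle Y\rangle\le dt$. ∎

Write $P_tf(y)=E_yf(Y_t)$.

**Lemma 6.** If $f$ is 1-Lipschitz, then $|P_tf-P_sf|\le C|\sqrt t-\sqrt s|$.

*Proof.* By stopping on compact subintervals and passing to the limit, we may assume that $I$ is compact and $m$ is finite. Subtracting an affine function, we may assume that $f$ vanishes at both endpoints and $|f'|\le2$.

The killed process has a transition density $p_t(y,x)=\sum_i e^{-\lambda_it}\phi_i(y)\phi_i(x)$ with respect to $m$. The function $p_t(x,x)$ decreases in $t$, and $\int_0^tp_s(x,x)ds\le\sqrt t/2$ by (1). Cauchy–Schwarz in the expansion therefore gives
$$p_t\le t^{-1/2},\qquad|\partial_tp_t|\le Ct^{-3/2}.$$

Write $p=p_t(y,\cdot)$, so that $dp'=\partial_tp\,dm$. Let $w(x)=t+(x-y)^2$. Since $\int wp\,dm\le2t$, integration by parts gives
$$\int w\,(p')^2dx=-\int wp\,\partial_tp\,dm+\int p^2dx\le Ct^{-1/2}.$$
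Also $\int dx/w\le\pi t^{-1/2}$, so $\int|p'|dx\le Ct^{-1/2}$. Hence
$$|\partial_tP_tf(y)|=\Big|\int f'p'\,dx\Big|\le Ct^{-1/2}.\qquad∎$$

**Proof of Theorem 1(b).** Let $f$ be 1-Lipschitz, $n=\lfloor1/h\rfloor$, and $v(k)=Ef(Y_{\tau_k+(n-k)h})$. It suffices to bound $v(n)-v(0)$.

Take $j<k$ with $k-j\le n-k$. Put $t=(n-k)h$ and $\delta=\tau_k-\tau_j-(k-j)h$. Then $E\delta^2\le Cht$ and
$$v(k)-v(j)=E\big[f(Y_{\tau_k+t})-f(Y_{\tau_k+t-\delta})\big].$$

On $\{\delta\le t\}$, condition on $\mathcal F_{\tau_k}$ and use Lemma 6. This event contributes at most $CE|\delta|/\sqrt t\le C\sqrt h$.

Both times in the display are stopping times, so $E(Y_{\tau_k+t}-Y_{\tau_k+t-\delta})^2\le E|\delta|$. Since $P(\delta>t)\le Ch/t$, the event $\{\delta>t\}$ contributes at most $C(ht)^{1/4}(h/t)^{1/2}\le C\sqrt h$.

Repeatedly halving $n-k$ takes us from $0$ to $n-1$ in $O(\Lambda)$ such steps. Finally, $|v(n)-v(n-1)|\le(E|\Delta_n-h|)^{1/2}\le C\sqrt h$. ∎

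**Proof of Theorem 3.** We use Sakhanenko's theorem [10]: for $q>2$, independent centred variables $\zeta_1,\dots,\zeta_n$ can be coupled with independent centred Gaussians $g_j$ of the same variances so that
$$E\max_k\Big|\sum_{j\le k}(\zeta_j-g_j)\Big|^q\le C_q\sum_jE|\zeta_j|^q.$$

Given $(x_k)_{k\le n}$, the $\Delta_k$ are independent by the strong Markov property. Apply the theorem conditionally to $(\Delta_k-\bar\Delta_k)$ and to $(s_k\xi_k')$. Glue the two couplings along their common Gaussian marginal. This couples $Y$ and $\widetilde X^h$ with
$$E\max_{k\le n}|t_k-\tau_k|^q\le C_qh^{q-1}.$$

We may assume $\varepsilon<1/2$. Take $q$ large. Outside an event of probability $O(h^p)$, (2) and (3) hold and the maximum above is at most $h^{1-\varepsilon}$.

For $0<t\le1+h$ we then have $t_{\nu(t)-1}<t\le t_{\nu(t)}$, so $|\tau_{\nu(t)}-t|\le2h^{1-\varepsilon}$ for small $h$. By (2), $\|\widetilde X^h-Y\|\le C\Lambda h^{(1-\varepsilon)/2}$. On the exceptional event, use Cauchy–Schwarz and the bounded moments of $\max_k|x_k-y_0|$ and $\|Y-y_0\|$. ∎

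## 3. Growing an excursion

We need to change the duration of an excursion by $\delta$ while moving its path by only about $\sqrt\delta$. Rescaling is unavailable for irregular $m$, so we use a nested family of excursions.

Nested couplings of random trees go back to Luczak and Winkler [8]. Curien, Fleurat and Twigt [9] construct them for self-similar trees, including the Brownian tree. We give a direct construction because we need estimate (5) below, uniformly in $m$.

Let $Q_{b,u}$ be the law of an excursion of $Y$ above $b$ with maximum $u$. This is the corresponding Brownian excursion, time-changed by $m$. For excursions $e',e$ with durations $T'\le T$, write $e'\preceq e$ if
$$\text{for each }r\in[0,T']\text{ there is }s\in[r,r+T-T']\text{ with }e(s)=e'(r).$$

**Lemma 7.** Let $[b,u^*]\subset I^\circ$. There are a jointly measurable family $(e_u)_{b<u\le u^*}$, with durations $T(u)$ nondecreasing in $u$, and a measurable random set $\mathcal R$ with the following properties.

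* For each fixed $u$, the path $e_u$ has law $Q_{b,u}$ and $u\in\mathcal R$ almost surely.
* If $u'<u$ both lie in $\mathcal R$, then $e_{u'}\preceq e_u$.
* For $u'<u$,
$$E[T(u)-T(u')]\ge2(u-u')\int_{(b,u']}\Big(\frac{x-b}{u-b}\Big)^2m(dx), \tag{4}$$
$$E\exp\frac{T(u)-T(u')}{20\,(u-u')\,m([b,u])}\le2. \tag{5}$$

*Proof.* Put $g_x(b,u)=(x-b)(u-x)/(u-b)$ if $b<x<u$, and $g_x(b,u)=0$ otherwise.

We use Williams' decomposition and standard excursion theory [11, 12] in the following form. Split a Brownian excursion with base $b$ and top $u$ at its maximum. The first part and the reversed second part are independent three-dimensional Bessel passages. For each of them:

* The excursions above the future minimum, labelled by base $y$ and top $v$, form a Poisson process of intensity $(v-y)^{-2}dy\,dv$ on $\{b<y<v<u\}$. Given the labels, they are independent Brownian excursions with these bases and tops.
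* The local time at $x$ is exponential with mean $2g_x(b,u)$.

Call these sub-excursions the *children*, and iterate to obtain a tree of *branches*. By Minkowski's inequality, the duration $T$ under $Q_{b,u}$ satisfies
$$ET=G(b,u):=2\int g_x(b,u)\,m(dx),\qquad ET^2\le\tfrac32G(b,u)^2. \tag{6}$$
For $y<x<v$ we have $-\partial_y\partial_vg_x(y,v)=2g_x(y,v)/(v-y)^2$. Therefore
$$E\sum_{\text{children}}g_x(y,v)=g_x(b,u). \tag{7}$$
In particular, the branches of each generation fill the whole duration almost surely.

*Step 1: all tops at once.* Give every potential branch two independent unit-rate Poisson processes on $\mathbb R\times(0,\infty)$, one for each side. A branch with base $b$ and top $u$ has one child for each point $(y,s)$ with $b<y<u$. This child has base $y$, and its top $v$ is defined by
$$\frac1{v-y}=s+\frac1{u-y}. \tag{8}$$
This gives the correct intensity for every $u$.

Lowering the root's top deletes some branches and lowers the tops of all others. It changes neither the bases nor the chronological order. We give a deleted branch a top equal to its base.

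*Step 2: a contraction.* Fix $x$ and lower the top of a branch from $u$ to $u'\in[b,u]$. Let $\delta=g_x(b,u)-g_x(b,u')$ be its decrement, so $0\le\delta\le u-u'$. If $\delta=0$, its children have zero decrement by (7). Suppose that $\delta>0$, and write each child's decrement as $\lambda\delta$. By (7), $E\sum\lambda=1$. We claim that
$$0\le\lambda\le1,\qquad E\sum\lambda^2\le\tfrac34. \tag{9}$$

Only children with $y<x<v$ contribute. Let $v'$ be the child's lowered top, and put $\bar u=u'\vee x$. Then
$$\begin{aligned}
\lambda\delta&=(x-y)^2\Big(\frac1{(v'\vee x)-y}-\frac1{v-y}\Big)\\
&\le(x-y)^2\Big(\frac1{\bar u-y}-\frac1{u-y}\Big)
=(u-\bar u)\,\frac{x-y}{\bar u-y}\,\frac{x-y}{u-y}.
\end{aligned}$$
The inequality follows from (8) if $u'\ge x$, and from $v<u$ if $u'<x$.

At $y=b$ the last expression equals $\delta$, and $(x-y)/(\bar u-y)$ is nonincreasing in $y$. Thus
$$\lambda\le r:=\frac{x-y}{u-y}\cdot\frac{u-b}{x-b}\le1.$$
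The bases of contributing children have intensity $2\big(\frac1{x-y}-\frac1{u-y}\big)dy$. In the variable $r$ this is $2\,dr/r$ on $(0,1)$. Since $\lambda^2\le\lambda/2+r(r-\frac12)^+$, we obtain $E\sum\lambda^2\le\frac12+\frac14$. This proves (9).

*Step 3: exponential moments.* Let $M_k(x)$ be the total decrement in generation $k$. We show by induction, for all root parameters at once, that
$$Ee^{\vartheta M_k(x)/\delta}\le e^{\vartheta+3\vartheta^2}\qquad(0\le\vartheta\le\tfrac1{10}).$$
This is clear for $k=0$. For $0\le s\le1/10$ we have $e^{s+3s^2}-1\le s+4s^2$. The Poisson exponential formula and (9) therefore give
$$\log Ee^{\vartheta M_{k+1}(x)/\delta}\le E\sum(\vartheta\lambda+4\vartheta^2\lambda^2)\le\vartheta+3\vartheta^2.$$
In particular,
$$E\exp\frac{M_k(x)}{10(u-u')}\le2. \tag{10}$$

*Step 4: recovering the paths.* Let $G_\iota(u)$ be the value of $G$ for branch $\iota$ when the root has top $u$. Let $|\iota|$ denote its generation. Define
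$$T(u)=\liminf_k\sum_{|\kappa|=k}G_\kappa(u),\qquad t_\iota(u)=\liminf_k\sum_{|\kappa|=k,\ \kappa\text{ before }\iota}G_\kappa(u).$$
Let $\mathcal R$ consist of those $u$ for which:

* all these lower limits are finite limits;
* the points $(t_\iota(u),\text{base of }\iota)$, over the branches present, form a dense subset of the graph of a continuous path from $b$ to $b$ on $[0,T(u)]$.

Call that path $e_u$. For $u\notin\mathcal R$, put $e_u\equiv b$.

Fix $u$. Iterating (9) with $u'=b$, and applying Cauchy–Schwarz in $x$, gives $E\sum_{|\kappa|=k}G_\kappa^2=O((3/4)^k)$. In a true $Q_{b,u}$-excursion, the durations of generation $k$ are independent given the labels up to that generation. By (6) and Borel–Cantelli, the sums above converge almost surely to the true duration and the true starting times. These starting times are dense, because the largest duration in generation $k$ tends to zero. Hence $u\in\mathcal R$ almost surely, and $e_u$ has law $Q_{b,u}$.

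Each $G_\kappa$ is nondecreasing in $u$. So for $u'<u$ in $\mathcal R$ and a branch $\iota$ present at $u'$,
$$0\le t_\iota(u)-t_\iota(u')\le T(u)-T(u'),\qquad e_u(t_\iota(u))=e_{u'}(t_\iota(u')).$$
Density and continuity give $e_{u'}\preceq e_u$.

Inequality (4) follows from (6). Finally, $T(u)-T(u')=\lim_k2\int M_k(x)\,m(dx)$ almost surely. So (5) follows from (10), Jensen's inequality and Fatou's lemma. ∎

## 4. Proof of Theorem 1(a)

Put $\ell=\sqrt h$ and $n=\lceil3/\ell\rceil$. Let $\sigma_j$ be the embedding times for the coarser step $\ell$. *Stage $j$* is the period $[\sigma_{j-1},\sigma_j]$, during which $Y$ exits an interval $(p_j,q_j)$ from its midpoint.

Define the clock error of the original chain by
$$D(t)=hN(t)-t,\qquad N(t)=\max\{k:\tau_k\le t\}.$$
It is adapted to $Y$. Apply Lemma 5 with steps $h$ and $\ell$. W.h.p. we have $2\le\sigma_n\le4$ and
$$\sigma_j-\sigma_i\lesssim(j-i)\ell\quad(i\le j\le n),\qquad|D(t)-D(s)|\lesssim\sqrt{h|t-s|}+h\quad(s,t\le4). \tag{11}$$

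### Step 1: finding adjustable excursions

Call $z$ a *trap* if it is an absorbing boundary point or if $m([z-h^{10},z+h^{10}]\cap I^\circ)\ge h^{-9}$. For a trap, (1) gives $E_z|Y_{10}-z|\le22h^9$. By Doob's inequality,
$$P_z\Big(\sup_{t\le10}|Y_t-z|>h\Big)\le22h^8. \tag{12}$$
Let $J=n\wedge\inf\{j\ge0:Y_{\sigma_j}\text{ is a trap}\}$.

Call stage $j\le J$ *adjustable* if there are rationals $b$ and $w>0$ with
$$[b-w,b+5w]\subset[p_j,q_j],\qquad w\,m([b+w,b+2w])\ge\ell\Lambda^{-2}. \tag{13}$$
Take the first such pair in a fixed enumeration. The definition of $a_\ell$ also gives
$$w\,m([b,b+4w])\le2\ell. \tag{14}$$

*If a stage $j\le J$ is not adjustable, then $p_j$ or $q_j$ is a trap.* To see this, suppose that neither is absorbing. Then
$$\int_{(p_j,q_j)}\operatorname{dist}(x,\{p_j,q_j\})\,m(dx)=2\ell.$$
Decompose dyadically towards the endpoints. The points at distance at least $h^{10}$ are covered by $O(\Lambda)$ intervals $[b+w,b+2w]$ that satisfy the inclusion in (13) and on which the distance is at most $Cw$. They contribute at most $C\ell/\Lambda\le\ell$ to the integral. So one endpoint has mass at least $\ell h^{-10}/2\ge h^{-9}$ within distance $h^{10}$.

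An adjustable stage *succeeds* if, during it, $Y$ hits $b$, then hits $b+3w$, and from there returns to $b$ before reaching $b+4w$. This has probability at least $\frac12\cdot\frac14\cdot\frac14$.

On success, cut out the first excursion from $b$ that reaches $b+3w$. By Itô's excursion theory, given success this excursion is independent of the remaining path. Its top has the law of $b+w\,\Xi(Z_j)$, where $Z_j$ is standard normal with distribution function $\Phi$, and
$$1/\Xi=1/3-\Phi/12.$$
The function $\Xi:\mathbb R\to(3,4)$ has a bounded, continuous, positive derivative.

We can therefore construct $Y$ stage by stage. First sample the stage with this excursion removed; call the result its *frame*. On success, sample an independent family from Lemma 7, and insert its member with top $b+w\,\Xi(Z_j)$. After stage $J$, continue the path without cuts.

Let $\mathcal G$ be generated by all frames, all families and the final continuation. The vector $Z=(Z_1,\dots,Z_n)$ is standard Gaussian and independent of $\mathcal G$. Let $\mathcal H_j$ be generated by the frames, families and normal variables of the stages up to $j\wedge J$.

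For $z\in\mathbb R^n$, let $Y^z$ be the path obtained by using $z$ in place of $Z$. Thus $Y=Y^Z$. Let $T_j(z_j)$ be the duration inserted in stage $j$, with $T_j=0$ if nothing is inserted.

### Step 2: Hölder dependence on the inserted times

For $z,z'\in\mathbb R^n$, put
$$S_k=\sum_{j\le k}\big(T_j(z'_j)-T_j(z_j)\big),\qquad d(z,z')=\max_k|S_k|,\qquad\kappa=\max_k|S_k-S_{k-1}|.$$
Then $d$ is a $\mathcal G$-measurable pseudometric, and $\kappa\le2d$.

Let $\mathcal Z$ be the set of $z$ for which all inserted tops lie in their sets $\mathcal R$ and $Y^z$ satisfies (2). Then $P(Z\notin\mathcal Z)=O(h^K)$ for every $K$.

Let $z,z'\in\mathcal Z$, and let $t'$ lie in stage $j\le J$ of $Y^{z'}$. There are a time $s$ in stage $j$ of $Y^z$ and a time $s'$ such that
$$Y^z_s=Y^{z'}_{s'},\qquad|s'-t'|\le\kappa,\qquad|s'-s-S_{j-1}|\le\kappa. \tag{15}$$
In the frame this is immediate, with $s'=t'$. In an inserted excursion, use the relation $\preceq$, taking for $r$ the smaller of the elapsed excursion time and the shorter duration. After stage $J$, the two paths differ only by the time shift $S_J$.

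Combining (15) with (2) gives
$$\|Y^z-Y^{z'}\|\le C\Lambda\big(\sqrt{d(z,z')}+\sqrt h\big)\qquad(z,z'\in\mathcal Z). \tag{16}$$
When $d>1$, this follows from (2) alone.

### Step 3: correcting the clock by feedback

Let $C_1$ be a large absolute constant, and put $\gamma_0=\Lambda^{-2C_1-2}$. Fix a gain $0<\gamma\le\gamma_0$. Write $D_j=D(\sigma_j)$.

For $j\le J$, define the residual $R_j$ and the shift $\beta_j$ recursively. Let $R_0=0$. Let $\beta_j$ be $\gamma R_{j-1}/\ell$, truncated at $\pm\Lambda^{C_1}\sqrt{\gamma\ell}$, and set
$$R_j=D_j-\sum_{i\le j}\big(T_i(Z_i+\beta_i)-T_i(Z_i)\big).$$
For $j>J$, set $\beta_j=0$. Each $\beta_j$ is $\mathcal H_{j-1}$-measurable. Put $Z^\gamma=Z+\beta$.

*The change of law is small.* Given $\mathcal G$, the map $Z\mapsto Z^\gamma$ is a triangular bijection. The law of $Z^\gamma$ has density $\exp\sum_j(\beta_jz_j-\beta_j^2/2)$ with respect to that of $Z$, where $\beta_j$ is read as a function of $z_1,\dots,z_{j-1}$. We have $\sum\beta_j^2\le4\Lambda^{2C_1}\gamma\le1$, so this density has second moment at most $\exp(4\Lambda^{2C_1}\gamma)$. Consequently,
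$$d_{\rm TV}\big(\operatorname{Law}(Z^\gamma\mid\mathcal G),\operatorname{Law}(Z\mid\mathcal G)\big)\lesssim\sqrt\gamma,\qquad Z^\gamma\in\mathcal Z\ \text{ w.h.p.} \tag{17}$$

*The residual is small.* We claim that w.h.p.
$$\max_{j\le J}|R_j|\lesssim h^{3/4}/\sqrt\gamma. \tag{18}$$
Define $\rho_j\ge0$ by $T_j(Z_j+\beta_j)-T_j(Z_j)=\ell\beta_j\rho_j$, with $\rho_j=1$ if $\beta_j=0$. By (5) and (14),
$$E[e^{c\rho_j}\mid\mathcal H_{j-1}]\le2.$$
Thus w.h.p. all $\rho_j\le\Lambda^2$, and hence $\gamma\rho_j\le1$.

In an adjustable stage, (4), (13) and $|\beta_j|\le1$ give $E[\rho_j\mid\mathcal H_{j-1}]\ge c\Lambda^{-2}$. By the Paley–Zygmund inequality, $\rho_j\ge c\Lambda^{-2}$ with conditional probability at least $c\Lambda^{-4}$. In any other stage $j\le J$, we have $J=j$ with conditional probability at least $1/2$. So w.h.p. every run of $\lceil\Lambda^6\rceil$ consecutive indices below $J$ contains one with $\rho_j\ge c\Lambda^{-2}$.

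As long as no truncation has occurred,
$$R_j=(1-\gamma\rho_j)R_{j-1}+D_j-D_{j-1}.$$
Put $\Pi_i=\prod_{i<k\le j}(1-\gamma\rho_k)$ for $1\le i\le j$, and $\Pi_0=0$. Summation by parts gives the convex combination
$$R_j=\sum_{i=1}^j(\Pi_i-\Pi_{i-1})(D_j-D_{i-1}).$$
The indices $i\le j-\Lambda^{10}/\gamma$ have total weight at most $e^{-c\Lambda^2}$. Hence (11) yields
$$|R_j|\le\Lambda^{C_2}\sqrt{h\ell/\gamma},$$
with $C_2$ independent of $C_1$. Since $h=\ell^2$, this says that $\gamma|R_j|/\ell\le\Lambda^{C_2}\sqrt{\gamma\ell}$. Choose $C_1\ge C_2$. By induction no truncation occurs, and (18) follows.

From (11) and (18) we obtain, w.h.p.,
$$d(Z^\gamma,Z^{\gamma_0})\lesssim h^{3/4}/\sqrt\gamma,\qquad d(Z,Z^{\gamma_0})\lesssim h^{1/2}. \tag{19}$$

### Step 4: the corrected path follows the chain

Let $Y'=Y^{Z^{\gamma_0}}$. We show that w.h.p.
$$\|X-Y'\|\lesssim h^{3/8}. \tag{20}$$
Use (15) with $z=Z$ and $z'=Z^{\gamma_0}$. Here $S_j=D_j-R_j$ and $\kappa\lesssim h^{3/4}$.

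Fix $t'\le1$. The value $X_{t'}$ lies between the two values $Y_{\tau_k}$ with $k\in\{\lfloor t'/h\rfloor,\lfloor t'/h\rfloor+1\}$.

Suppose that $t'$ lies in a stage $j\le J$ of $Y'$. By (11), (15) and (18),
$$|t'-hN(s)|=|t'-s-D(s)|\lesssim h^{3/4}.$$
Then (3) gives $|\tau_k-s|\lesssim h^{3/4}$ for both values of $k$. Since $Y_s=Y'_{s'}$, applying (2) to $Y$ and $Y'$ proves the bound at $t'$.

Suppose instead that $t'$ lies after stage $J$ of $Y'$. Then $\sigma_J<2$, so $J<n$ and $Y_{\sigma_J}$ is a trap. By (12), both paths stay within $h$ of it for ten time units after stage $J$. Moreover $t'\ge hN(\sigma_J)-|R_J|$, so $\tau_k\ge\sigma_J-\Lambda^Ch^{3/4}$. Now (2) gives the bound again.

### Step 5: using all gains

Let $F$ be 1-Lipschitz and zero at the constant path $y_0$. With the constant $C$ of (16), define
$$f(z)=2\Lambda\wedge\inf_{z'\in\mathcal Z}\big\{F(Y^{z'})+C\Lambda\sqrt{d(z,z')}\big\}.$$
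Then $|f|\le2\Lambda$ and $|f(z)-f(z')|\le C\Lambda\sqrt{d(z,z')}$. On $\mathcal Z$ we have $|f(z)-F(Y^z)|\le C\Lambda\sqrt h$. This function, and those below, depend on $\mathcal G$. They are universally measurable by the projection theorem.

Since $F(X)$ and $F(Y)$ have bounded second moments, the exceptional events are negligible. By (17) and (20), it remains to prove
$$|Ef(Z^{\gamma_0})-Ef(Z)|\lesssim h^{3/8}. \tag{21}$$

Put $\eta_i=4^ih^{3/4}$ and $\gamma_i=4^{-i}\gamma_0$. Let $i_*=O(\Lambda)$ be the first index with $\eta_{i_*}\ge h^{1/4}$. Define
$$f_i(z)=\inf_{z'}\big\{f(z')+C\Lambda\,d(z,z')/\sqrt{\eta_i}\big\}.$$
This function has $d$-Lipschitz constant at most $C\Lambda/\sqrt{\eta_i}$, and $0\le f-f_i\le C\Lambda\sqrt{\eta_i}$. Decompose
$$f=(f-f_0)+\sum_{i<i_*}(f_i-f_{i+1})+f_{i_*}.$$

The first term is $\lesssim h^{3/8}$ everywhere. By (19), the last contributes $\lesssim h^{-1/8}h^{1/2}$ to (21).

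For $f_i-f_{i+1}$, first replace $Z^{\gamma_0}$ by $Z^{\gamma_i}$, using (19) and the Lipschitz bound. Then replace $Z^{\gamma_i}$ by $Z$, using (17) and the uniform bound. The total cost is
$$\lesssim\frac{h^{3/4}}{\sqrt{\eta_i\gamma_i}}+\sqrt{\eta_i\gamma_i}\lesssim h^{3/8}.$$
Summing over $i$ proves (21), and with it Theorem 1(a). ∎

## 5. Proof of Theorem 2

We first find a periodic medium in which the scheme has a systematic skew. We then separate pieces of this medium by gaps that $Y$ crosses quickly. The skew biases a count of crossings, and small perturbations of the path cannot undo the bias.

### 5.1 A skew periodic medium

For the scheme on $\mathbb R$, let $\mathsf P$ be the transition operator, and put
$$K(y,du)=\frac{(a_h(y)-|u-y|)^+}{2h}\,m(du),\qquad\kappa(y)=\int(u-y)\,K(y,du).$$
The kernel $K$ is a probability kernel. If $m=\rho\,dx$ and $\phi'$ is Lipschitz, Taylor's formula gives
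$$\mathsf P\phi-\phi=h\,K(\phi''/\rho). \tag{22}$$

**Lemma 8.** There are a smooth positive periodic function $\varphi$ and a bounded function $\psi$ such that, for $m=\varphi\,dx$ and $h=1$,
$$\kappa\ge\tfrac14+\psi-\mathsf P\psi.$$

*Proof.* First consider $h=1$ and
$$m_0=\sum_{j\in\mathbb Z}\big(2\delta_{19j}+\tfrac23\delta_{19j+3}\big).$$
The integral defining the step $a(y)$ is strictly increasing in $a$ once it is positive, so the chain is well defined. Comparing integrands shows that $a$ is 1-Lipschitz.

Modulo $19$, the following nine states form a closed irreducible class, with stationary law $\pi$.

| $y$ | 0 | 1 | 3 | 4 | 6 | 8 | 12 | 16 | 18 |
|---|---|---|---|---|---|---|---|---|---|
| $a(y)$ | 1 | 2 | 3 | 4 | 6 | 8 | 8 | 4 | 2 |
| next states | 18, 1 | 18, 3 | 0, 6 | 0, 8 | 0, 12 | 0, 16 | 4, 1 | 12, 1 | 16, 1 |
| $\kappa(y)$ | 0 | −1 | 0 | −1 | −3 | −5 | 7 | 3 | 1 |
| $48\pi(y)$ | 6 | 12 | 6 | 2 | 3 | 1 | 4 | 5 | 9 |

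Each of these open step intervals contains exactly one atom, so the entries can be checked directly. They give $\pi(\kappa)=1/2$.

The class is reached from every point within two steps, with probability at least $1/4$. Indeed, $a(y)$ equals $1+y$ on $[0,1]$, $y$ on $[3,9.5]$, and $20-y$ on $[11.5,19]$. From these intervals one step suffices. The nondecreasing map $y+a(y)$ sends $[1,3]$ into $[3,6]$ and $[9.5,11.5]$ into $[19,20]$.

Consequently, $M^{-1}\sum_{k<M}\mathsf P^k\kappa\ge1/3$ everywhere for some $M$.

Let $\varphi$ be the convolution of $m_0$ with a Gaussian density. As its variance tends to zero, $a$ and $\kappa$ converge uniformly to their continuous counterparts for $m_0$. So does each $\mathsf P^k\kappa$. For small variance, therefore, $M^{-1}\sum_{k<M}\mathsf P^k\kappa\ge1/4$. Take
$$\psi=M^{-1}\sum_{k<M}\sum_{j<k}\mathsf P^j\kappa.\qquad∎$$

From now on $\kappa$ and $\psi$ refer to this fixed medium. Constants may depend on it.

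### 5.2 The speed measure

For each sufficiently large integer $i$, put
$$\mu=2^{-i},\qquad\theta=2^{-i^2},\qquad\ell=(\mu\theta)^2,\qquad h=\ell\theta^2,$$
$$\epsilon=(\mu\theta)^{3/2},\qquad N=\lceil\sqrt{\mu/\theta}\,\rceil,\qquad n=1/(\mu\theta^2).$$
As $i\to\infty$,
$$\epsilon=\mu^{3/4}h^{3/8}=h^{3/8+o(1)},\qquad N/\epsilon\sim n,\qquad\sqrt n=o(\theta n). \tag{23}$$

On $[0,5]$, define
$$\rho(x)=\begin{cases}1,&x\in A:=[1,2],\\ \varphi(x/\theta),&x\in B:=[3,4],\\ 2\mu\theta,&\text{elsewhere (the gaps)}.\end{cases}$$
Extend $\rho$ to be even and 10-periodic. Write $\hat x\in[0,5]$ for the distance from $x$ to $10\mathbb Z$.

On the $i$-th *block* $[10N\epsilon,20N\epsilon]$, give $m$ the density $(\mu\theta)^{-1}\rho(x/\epsilon)$. Outside all blocks, give it density $2$. Since $N\epsilon\sim\mu^2\theta$, the blocks are disjoint and tend to $0$. The $i$-th block has mass $O(2^{-i})$, so $m$ is locally finite. Thus $m=2\eta^{-2}dx$ with $\eta$ as in Theorem 2.

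Let $L=L^0_1(Y)$, which is positive almost surely.

Now fix $i$, and measure space in units of $\epsilon$ and time in units of $\ell$. The block becomes $[10N,20N]$, with speed density $\rho$. The time step is $\theta^2$ and the horizon is $1/\ell$. Write $x_k$ for the rescaled chain. Its steps have size at most $\sqrt{\theta/\mu}=o(1)$. Sums over $k$ run over $0\le k<1/h$.

By (1), the rescaled time spent in a set $U$ in or near the block, up to original time $t$, is
$$\frac1{2\epsilon}\int_U L_t^{\epsilon x}\rho(x)\,dx. \tag{24}$$
Here and below $\rho$ denotes the actual rescaled density. In original units, $EL^x_1\le1$ and $EL^x_{\tau_{1/h}}\le1$. So if $U$ has $\rho$-mass at most $rN$, then
$$\theta^2\,E\#\{k:\text{the }k\text{-th step interval lies in }U\}\le Crn. \tag{25}$$

Call a step *active* if its interval meets the block. An active step is *regular* if its interval lies in a copy of $A$ or $B$, and *irregular* otherwise.

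A step interval can overlap a copy of $A$ or $B$ in length at most $C\theta$, since the density there is bounded below. Irregular step intervals therefore lie in a set of $\rho$-mass $O(\theta N)$. By (25),
$$\theta^2E\#\{\text{active steps}\}\le Cn,\qquad\theta^2E\#\{\text{irregular steps}\}\le C\theta n. \tag{26}$$
The expected quadratic variation accumulated within distance $1$ of the block is at most $(10N+2)/\epsilon\le Cn$. This bound holds up to either original time $1$ or $\tau_{1/h}$. In particular, it bounds the expected sum of squares of the active steps.

### 5.3 A stable statistic

Choose fixed Lipschitz functions $\alpha,\beta:[0,5]\to[0,1]$. Require them to equal $1$ within distance $1/4$ of $A$ and $B$ respectively, and to vanish beyond distance $1/2$.

Solve
$$u''=\rho\,\big(\alpha u-\beta(1-u)\big),\qquad u'(0)=u'(5)=0.$$
The maximum principle gives $0\le u\le1$. So $u$ is convex on $[0,\frac52]$ and concave on $[\frac52,5]$. Hence $u'\ge0$, and $|u'|+|u''|\le C$.

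By Gronwall's inequality, $u\asymp u(\frac52)$ on the left half and $1-u\asymp1-u(\frac52)$ on the right half. Since $\int\rho\alpha u=\int\rho\beta(1-u)$, it follows that $c\le u\le1-c$. Therefore
$$u'(x)\ge c(4-x)\quad\text{on }B. \tag{27}$$

Put $\Gamma=\int\rho\alpha u\big/\!\int\rho\alpha\in[c,1]$. Solve
$$\chi''=\rho\,\alpha(\Gamma-u),\qquad\chi(0)=\chi'(0)=0.$$
Then $\chi'(5)=0$. Extend $\alpha,\beta,u,\chi$ over the block by reflection, and by constants outside it.

For a rescaled path $x$, define $V_t\in[0,1]$ and the statistic $\Theta$ by
$$\dot V=\alpha(x_t)(1-V)-\beta(x_t)V,\quad V_0=0,\qquad\Theta(x)=\int_0^{1/\ell}\big(\beta(x_t)V_t-\Gamma\alpha(x_t)\big)dt.$$
Thus $\Theta$ is a smoothed and centred count of passages from $A$ to $B$.

For two paths $x,x'$, put $e=|\alpha(x)-\alpha(x')|+|\beta(x)-\beta(x')|$. Subtracting the equations for $V$ and $V'$ gives
$$\int(\alpha+\beta)(x)\,|V-V'|\,dt\le\int e\,dt.$$
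Hence $|\Theta(x)-\Theta(x')|\le2\int e\,dt$. If $\sup|x-x'|\le1/4$, then $e$ vanishes unless $x$ is in a gap of the block. By (24),
$$\sup_{x':\ \sup|x'-Y|\le1/4}|\Theta(x')-\Theta(Y)|=O_P(\mu\theta n)=o_P(\theta n). \tag{28}$$

### 5.4 The statistic separates the two laws

Let $\Psi(x,v)=vu(x)+\chi(x)$, and put
$$H(x,v)=\Psi_{xx}/\rho=v\big((\alpha+\beta)u-\beta\big)+\alpha(\Gamma-u).$$
Both functions are bounded and Lipschitz, uniformly in $i$. They satisfy
$$H+u\,\big(\alpha(1-v)-\beta v\big)=-(\beta v-\Gamma\alpha). \tag{29}$$

*The diffusion.* By Itô's formula and (29), $\Theta(Y)$ is $O(1)$ plus a martingale term of variance $O(n)$. By (23),
$$\Theta(Y)=o_P(\theta n). \tag{30}$$

*The chain.* Let $\bar X$ be the piecewise constant interpolation of $(x_k)$. Let $V_k$ be the value of its variable $V$ at step $k$. Then $V_{k+1}$ is determined at step $k$, and on active steps
$$V_{k+1}-V_k=\theta^2\big(\alpha(x_k)(1-V_k)-\beta(x_k)V_k\big)+O(\theta^4).$$
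Inactive steps leave $\Psi(x_k,V_k)$ unchanged.

Apply the Doob decomposition to $\Psi(x_k,V_k)$. Its martingale part has variance $O(n)$. By (22), (26) and (29),
$$\Theta(\bar X)=\theta^2\sum_k(KH-H)(x_k,V_k)+o_P(\theta n),$$
where $K$ acts on the first variable.

There are three kinds of nonzero summands.

* For an irregular step, the summand is $o(1)$. By (26), these steps contribute $o_P(\theta n)$.
* For a regular step in a copy of $A$, we have $H=(v-1)u+\Gamma$, and $K(x_k,\cdot)$ is symmetric about $x_k$. The summand is $O(\theta^2)$.
* For a regular step in a copy of $B$, we have $H=v(u-1)$. The summand is $\theta V_k\,u'(\hat x_k)\,\kappa(\hat x_k/\theta)+O(\theta^2)$. In reflected copies, both the derivative and the skew change sign.

Let $\mathcal B$ be the set of steps of the third kind, and put $U_k=V_k\,u'(\hat x_k)1_{k\in\mathcal B}\ge0$. We have shown that
$$\Theta(\bar X)=\theta^3\sum_kU_k\,\kappa(\hat x_k/\theta)+o_P(\theta n). \tag{31}$$

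Write $\psi_k=\psi(\hat x_k/\theta)$. On $\mathcal B$, Lemma 8 gives
$$\kappa(\hat x_k/\theta)\ge\tfrac14+(\psi_k-\psi_{k+1})+\big(\psi_{k+1}-E[\psi_{k+1}\mid x_0,\dots,x_k]\big).$$
Multiply by $\theta^2U_k$ and sum over $k$. The last term gives a martingale of variance $O(\theta^2n)$.

Summation by parts bounds the middle term by $C\theta^2(1+\sum_k|U_{k+1}-U_k|)$. If both steps are in $\mathcal B$, then $|U_{k+1}-U_k|\le C\theta$. If exactly one is, the other is irregular. By (26), the middle term is $O_P(\theta n)=o_P(n)$. Thus
$$\Theta(\bar X)\ge\frac{\theta^3}4\sum_kU_k-o_P(\theta n). \tag{32}$$

It remains to bound this sum from below. We first note that
$$\theta^2\sum_k\alpha(x_k)=nL+o_P(n).$$
Indeed, replacing $\theta^2$ by the embedded step durations changes the sum by a martingale of variance $O(\theta^2n)$. The result is within $o_P(n)$ of the corresponding integral of $\alpha(Y)$. Now apply (24), the joint continuity of local time, and $\tau_{1/h}\to1$ in probability.

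By (31), $\Theta(\bar X)=o_P(n)$. The definition of $\Theta$ and (26) therefore imply
$$\theta^2\sum_{k\in\mathcal B}V_k=\Gamma nL+o_P(n).$$

Choose $c_0>0$, independent of $i$, with $P(\Gamma L\ge3c_0)\ge0.9$. By (25), the steps in $\mathcal B$ with $\hat x_k>4-s$ take expected time at most $C(s+\theta)n$. Fix $s>0$ so small that, for large $i$, this time is at most $c_0n$ with probability at least $0.9$. On the other steps of $\mathcal B$, (27) gives $U_k\ge csV_k$. So (32) yields a constant $c_1>0$ such that, for all large $i$,
$$P\big(\Theta(\bar X)\ge c_1\theta n\big)\ge3/4. \tag{33}$$

### 5.5 Conclusion

Statements (28), (30) and (33) concern only the separate laws of the two processes. Also $\sup|\bar X-X|=o(1)$ in rescaled units. Returning to original units, every coupling must therefore satisfy
$$P\big(\|X^{h}-Y\|>\epsilon/8\big)\ge1/2$$
for large $i$. Thus $\mathcal W_1(X^{h_i},Y)\ge\epsilon_i/16$.

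Consider the Banach space of Lipschitz functionals that vanish at the zero path. The linear forms
$$F\mapsto\frac i{\epsilon_i}\big(EF(X^{h_i})-EF(Y)\big)$$
have unbounded norms. By the uniform boundedness principle, they are unbounded at some 1-Lipschitz $F$. Since $\epsilon_i/i=h_i^{3/8+o(1)}$, passing to a subsequence proves Theorem 2. ∎

## 6. Proof of Corollary 4

Let $R=h^{-\delta}$ with $\delta>0$ small, and put
$$m_R=m+\frac{2}{k(1+R^2)}1_{\{|x|>R\}}\,dx\quad\text{on }I^\circ.$$
Both $m$ and $m_R$ satisfy (G). For either measure and small $h$,
$$d\langle Y\rangle\le k(1+Y^2)\,dt,\qquad a_h(y)\le C(1+|y|)\sqrt h.$$
The second bound follows from $a_h(y)^2\le hk\big(1+(|y|+a_h(y))^2\big)$. The Burkholder–Davis–Gundy and Gronwall inequalities now bound all moments of the suprema of both diffusions and both chains on $[0,T]$, uniformly in $h$.

The two diffusions can be coupled to agree until they leave $[-R/2,R/2]$, and so can the two chains. We may therefore replace $m$ by $m_R$, and clamp the argument of $F$ to $[-R,R]$, at a cost $O(h^K)$ for every $K$. The clamped functional has Lipschitz constant $O(R^q)$ for some fixed $q$.

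After dividing time by $T$ and space by $\sqrt{kT(1+R^2)}$, the diffusion with speed measure $m_R$ satisfies (S). The scheme commutes with this scaling. Theorem 1 gives the error $O(R^{q+1}h^{3/8}\Lambda^C)$, and $O(R^{q+1}h^{1/2}\Lambda)$ for terminal functionals. Choose $\delta<\varepsilon/(q+1)$. ∎
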